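\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\C{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\1{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\var}{var}

\begin{document}
\title{\bf Capacity of level-set clusters\\ and a universal bound on the critical level\\ of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on every transient graph, the clusters of the discrete Gaussian free field above a level $h>\sqrt{2/\pi}$ have a capacity with an exponential tail. We deduce that the critical level for percolation is either at most $\sqrt{2/\pi}$, or infinite. The first case holds on every graph with a bounded Green function, and on every transient unimodular random graph. No assumption is made on degrees, volume growth or the rate of decay of correlations. Both cases occur, and $\sqrt{2/\pi}=0.797\ldots$ cannot be lowered below $0.582$.\\

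MSC 2020 \emph{subject classifications.} Primary 60K35, 60G15; secondary 31C20.
\end{abstract}

\begin{center}
Sur tout graphe transient, les amas du champ libre gaussien discret au-dessus d'un niveau $h>\sqrt{2/\pi}$ ont une capacité à queue exponentielle. Le niveau critique de percolation est soit majoré par $\sqrt{2/\pi}$, soit infini. Le premier cas a lieu dès que la fonction de Green est bornée, ainsi que pour tout graphe aléatoire unimodulaire transient.

\emph{Mots clés.} Champ libre gaussien; capacité; percolation.
\end{center}

\section{Introduction}\label{sec-intro}
We study the following question: on which graphs do the high level sets of the Gaussian free field fail to percolate?

Throughout, $G=(V,E)$ is an infinite, connected and locally finite graph, whose edges carry conductances $c_{xy}\ge 1$. The main example is $c_{xy}=1$. Set $c_x=\sum_{y\sim x}c_{xy}$, and let $P_x$ be the law of the walk $(S_n)$ started at $x$, with transition probabilities $c_{xy}/c_x$. We assume that it is transient. Writing $H_K^+$ for the first positive time in a finite set $K$, the Green function and the capacity are
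\begin{equation}\label{def-capa}
g(x,y):=\frac1{c_y}\sum_{n\ge0}P_x(S_n=y),\qquad
\capa(K):=\sum_{x\in K}c_x\,P_x(H_K^+=\infty).
\end{equation}
The capacity of an infinite set is the supremum of those of its finite subsets.

The {\it Gaussian free field} $(\phi_x)_{x\in V}$ is the centered Gaussian field with covariance $g$, and $\bP$ is its law. Fix a vertex $o$, and let $\C^h$ be the connected component of $o$ in $\{x:\phi_x\ge h\}$, which is empty if $\phi_o<h$. The {\it critical level} is
\[
h_*:=\inf\{h\in\R:\ \bP(|\C^h|=\infty)=0\},\qquad \text{with }\inf\emptyset=\infty .
\]
It does not depend on $o$, since the field is positively associated \cite{Pitt}. One always has $h_*\ge0$, see \cite{BLM,AS}. Thus the model has a phase transition exactly when $h_*<\infty$.

Our main estimate bounds the capacity of $\C^h$ on an arbitrary graph. It involves a single parameter, a number $\sigma\in(0,1]$ such that
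\begin{equation}\label{def-sigma}
\var(\phi_x\mid\phi_y)\le\sigma^2\qquad\text{for all neighbors }x,y.
\end{equation}
The choice $\sigma=1$ is always allowed, see Section~\ref{sec-prelim}. Let $\Phi$ be the standard normal distribution function, and $\lambda:=\Phi'/\Phi$, which is positive and decreasing. Define $z_\sigma\ge0$ and $h_\sigma>0$ by
\begin{equation}\label{def-hsigma}
(1-\sigma^2)\,\lambda(z_\sigma)=\sigma^2z_\sigma,\qquad h_\sigma:=\lambda(z_\sigma)/\sigma .
\end{equation}
In particular,
\[
h_1=\sqrt{2/\pi},\qquad\text{and}\qquad h_\sigma\sim\sigma\sqrt{2\log(1/\sigma^2)}\quad\text{as }\sigma\to0 .
\]

\begin{theorem}\label{theo-capa}
Let $\sigma$ satisfy \eqref{def-sigma}. For every $h>h_\sigma$,
\begin{equation}\label{ineq-main}
\bE\Big[\exp\Big(\tfrac12(h-h_\sigma)^2\capa(\C^h)\Big);\ \phi_o\ge h\Big]\le\bP(\phi_o\ge h_\sigma).
\end{equation}
In particular, on every transient graph, for all $h>\sqrt{2/\pi}$ and $t>0$,
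\[
\bP\big(\capa(\C^h)\ge t\big)\le\tfrac12\exp\Big(-\tfrac12\big(h-\sqrt{2/\pi}\big)^2\,t\Big).
\]
\end{theorem}

We draw two consequences for the critical level. The first one is a dichotomy, which identifies the only possible obstruction to a phase transition.

\begin{theorem}\label{theo-gap}
Let $\sigma$ satisfy \eqref{def-sigma}. Then either $h_*\le h_\sigma$, or $h_*=\infty$. The second case holds if and only if, for some $h\in\R$, the cluster $\C^h$ is with positive probability an infinite set of finite capacity.
\end{theorem}

The second one rules out this obstruction for two large classes of graphs. Recall from \cite{AL} that a random rooted network $(G,o)$ is {\it unimodular} if
\begin{equation}\label{MTP}
\mathbf E\Big[\sum_{x\in V}f(G,o,x)\Big]=\mathbf E\Big[\sum_{x\in V}f(G,x,o)\Big]
\end{equation}
for every measurable $f\ge0$ which is invariant under isomorphisms.

\begin{theorem}\label{theo-finite}
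One has $h_*\le\sqrt{2/\pi}$, and more generally $h_*\le h_\sigma$ under \eqref{def-sigma}, in each of the following cases:
\begin{itemize}
\item[(i)] $\sup_{x\in V}g(x,x)<\infty$;
\item[(ii)] almost surely, when $(G,o)$ is a transient unimodular random network.
\end{itemize}
\end{theorem}

Graphs as in (i) are called uniformly transient. They may have unbounded degrees and no symmetry, and no rate of decay of $g(x,y)$ is required. Case (ii) needs no moment condition. It covers the transient clusters of any invariant percolation on a Cayley graph, where the Green function is typically unbounded.

Our last result shows that the second case of Theorem~\ref{theo-gap} does occur, and that little can be gained on the constant. With $\zeta$ the Riemann zeta function, set
\[
\beta:=-\zeta(1/2)/\sqrt{2\pi}=0.5825\ldots
\]

\begin{theorem}\label{theo-examples}
With unit conductances, the following hold.
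\begin{itemize}
\item[(i)] There is a transient tree of bounded degree with $h_*=\infty$.
\item[(ii)] For every $h<\beta$, there is a tree of maximal degree $3$, with a bounded Green function, such that $h_*\ge h$.
\end{itemize}
\end{theorem}

\begin{remark}
The bound $h_\sigma$ is optimal to leading order as $\sigma\to0$. Indeed, on $\Z^d$ we may take $\sigma^2=g(0,0)\sim1/(2d)$, and we get $h_*\le(1+o(1))\sqrt{2g(0,0)\log d}$. This is the true asymptotic behavior, by a theorem of Drewitz and Rodriguez \cite{DR}.

On $\Z^3$ one has $g(0,0)=0.25273\ldots$, and $g(0,x)=g(0,0)-1/6$ for $x\sim0$. Hence $\sigma^2=0.2235$ is allowed, $z_\sigma<1$, and $h_*<0.61$. In the customary normalization, where the covariance is $6g$, this reads $h_*<1.5$.
\end{remark}

\begin{remark}
Any lower bound on the capacity turns Theorem~\ref{theo-capa} into a bound on the size of the cluster. For instance, if $\capa(A)\ge a|A|^{1-2/d}$ for all finite connected sets $A$, as on $\Z^d$, then for $h>h_\sigma$ and $n\ge1$,
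\[
\bP(|\C^h|\ge n)\le\exp\big(-\tfrac a2(h-h_\sigma)^2\,n^{1-2/d}\big).
\]
Also, multiplying all conductances by $\kappa$ divides the field by $\sqrt\kappa$. So if one only assumes $c_{xy}\ge\kappa>0$, the constant $\sqrt{2/\pi}$ becomes $\sqrt{2/(\pi\kappa)}$.
\end{remark}

\begin{remark}
Two questions are not settled here. The best universal constant lies in $[\beta,\sqrt{2/\pi}]$, and we do not determine it. Nor do we prove the analogue of Theorem~\ref{theo-finite} for the vacant set of random interlacements, since our argument relies on log-concavity.
\end{remark}

\paragraph{Historical background.}
The question goes back to Bricmont, Lebowitz and Maes \cite{BLM}, who proved in 1987 that $h_*<\infty$ on $\Z^3$. They bound from below the conditional mean of the field on the boundary of a cluster. They then use that the walk hits every infinite connected set, which is special to dimension three. Twenty-five years later, Rodriguez and Sznitman \cite{RS} treated all $d\ge3$ by multiscale renormalization.

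Finiteness has since been proved one class of graphs at a time. Regular trees, and other trees, are studied in \cite{Sz,AS}. For non-amenable graphs of bounded degree, it follows from Teixeira's work on interlacements \cite{Tei} and Lupu's coupling \cite{Lupu}. Drewitz, Prévost and Rodriguez \cite{DPR-geom} deal with graphs whose volume and Green function obey two-sided power laws. Recently, Chiarini, Liu and Nitzschner \cite{CLN} obtained the case of supercritical Bernoulli clusters. We know of no earlier upper bound on $h_*$ which is free of assumptions on the geometry of the graph. On $\Z^d$ much more is known: $h_*$ is positive \cite{DPR-sign}, the transition is sharp \cite{DGRS}, and the capacity of a finite cluster has an exponential tail at every level $h\ne h_*$ \cite{PS}.

A general theory does exist on the {\it cable system}, where the field is extended along the edges by Brownian bridges \cite{Lupu}. There the field equals $h$ exactly on the boundary of a cluster. It is shown in \cite{DPR-cap} that the sign clusters then have finite capacity, and so are bounded when the Green function is. Prévost \cite{Pre} gave weighted trees on which the cable system percolates at all levels, and our example in Theorem~\ref{theo-examples}(i) is a variant of these with unit conductances. However, cable clusters contain fewer vertices than discrete ones, so this theory only bounds $h_*$ from below. In the discrete model the field jumps below $h$ on the boundary of a cluster. Our task is to control these jumps, uniformly in the graph and in the shape of the cluster.

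Several ideas in the proof come from earlier work. The study of the conditional mean near a cluster is from \cite{BLM}, and it is also central to the height gap lemma of Schramm and Sheffield \cite{SS}. Shifting the field by the equilibrium potential of a prescribed cluster is used in \cite{PS}. Comparing two parameters cluster by cluster is classical in Bernoulli percolation, see Newman \cite{New}. The new ingredient is Lemma~\ref{lem-mean}, where a minimum principle is combined with a one-dimensional inequality for log-concave densities.

Section~\ref{sec-prelim} collects the facts we need about capacity. Section~\ref{sec-capa} is the core of the paper, and proves Theorem~\ref{theo-capa}. Theorems~\ref{theo-gap} and~\ref{theo-finite} are deduced in Section~\ref{sec-gap}, and the trees of Theorem~\ref{theo-examples} are built in Section~\ref{sec-trees}.

\section{Preliminaries on capacity}\label{sec-prelim}
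The standard facts below can be found in \cite[Chapters 2 and 9]{LP}. For $A\subseteq V$, let $\partial A$ be the set of vertices outside $A$ having a neighbor in $A$. Let $H_A$ be the hitting time of $A$, and $u_A(x):=P_x(H_A<\infty)$. Set
\[
\Delta f(x):=\sum_{y\sim x}c_{xy}\big(f(y)-f(x)\big),\qquad
\cE(f):=\sum_{\{x,y\}\in E}c_{xy}\big(f(x)-f(y)\big)^2 .
\]

For a finitely supported $\mu:V\to\R$, write $g\mu(x)=\sum_yg(x,y)\mu(y)$, so that $\Delta g\mu=-\mu$. If $\mu$ is supported in a finite set $K$, then $g\mu(x)=E_x[g\mu(S_{H_K});H_K<\infty]$. This gives the minimum principle
\begin{equation}\label{min-principle}
g\mu(x)\ge\min\big(0,\ \min_Kg\mu\big)\qquad\text{for all }x\in V.
\end{equation}
The equilibrium measure $e_K(x):=c_xP_x(H_K^+=\infty)\1\{x\in K\}$ has mass $\capa(K)$, and $u_K=ge_K$. By symmetry of $g$,
\begin{equation}\label{balayage}
\sum_{x\in K}e_K(x)u_A(x)=\sum_{x\in A}e_A(x)u_K(x)=\capa(A)\qquad\text{for }A\subseteq K.
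\end{equation}

Let $\cH$ be the completion of the finitely supported functions for the norm $\cE^{1/2}$. By transience it is a Hilbert space of functions on $V$, with reproducing kernel $g$. In particular,
\begin{equation}\label{pointwise}
f(x)^2\le g(x,x)\,\cE(f)\qquad\text{for }f\in\cH.
\end{equation}
For finite $K$, Dirichlet's principle reads
\begin{equation}\label{dirichlet}
\capa(K)=\cE(u_K)=\min\{\cE(f):\ f\in\cH,\ f\ge1\text{ on }K\}.
\end{equation}

Let us check that $\sigma=1$ satisfies \eqref{def-sigma}. For $x\sim y$, set $f=g(x,\cdot)-g(y,\cdot)$ and $R=\var(\phi_x-\phi_y)$. Then $R=f(x)-f(y)=\cE(f)\ge c_{xy}R^2$. Hence $\var(\phi_x\mid\phi_y)\le R\le1$.

The next lemma describes sets of finite capacity. Its last part is also in \cite{DPR-cap}.

\begin{lemma}\label{lem-finitecap}
Let $C\subseteq V$ be nonempty, with $\capa(C)<\infty$. Then:
\begin{itemize}
\item[(a)] $u_C\in\cH$, and $u_C(x)<1$ for some $x\in\partial C$;
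\item[(b)] $\capa(C\cup\partial C)<\infty$;
\item[(c)] if $\sup_xg(x,x)<\infty$, then $C$ is finite.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take finite sets $K_n\uparrow C$. The functions $u_{K_n}$ are bounded in $\cH$ by \eqref{dirichlet}, and converge pointwise to $u_C$. Weak compactness gives $u_C\in\cH$. Suppose that $u_C=1$ on $\partial C$. Every component of $V\setminus C$ meets $\partial C$, and $u_C\le1$ is harmonic there. So $u_C\equiv1$, which contradicts \eqref{pointwise}.

(b) Each vertex of $D:=\{x\in\partial C:u_C(x)<1/2\}$ contributes at least $1/4$ to $\cE(u_C)$, through an edge joining it to $C$. Thus $D$ is finite. The function $2u_C+\1_D$ belongs to $\cH$ and is at least $1$ on $C\cup\partial C$, so \eqref{dirichlet} applies.

(c) By \eqref{pointwise}, the function $u_C$ is then a uniform limit of finitely supported functions. As it equals $1$ on $C$, this set is finite.
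\end{proof}

Finally we record the effect of a change of level. Let $A$ and $B$ be disjoint finite sets, with $A$ nonempty, and $K=A\cup B$. Define
\[
F_h(A,B):=\{\phi\ge h\text{ on }A,\ \phi<h\text{ on }B\},\qquad M_K:=\sum_{x\in K}e_K(x)\phi_x .
\]
The vector $\phi_K$ has a density $\gamma(v)$ proportional to $\exp(-\frac12v\cdot g_K^{-1}v)$, where $g_K=(g(x,y))_{x,y\in K}$. Since $g_K^{-1}\1=e_K$, the change of variables $v\mapsto v+s\1$ yields, for all $h,s\in\R$,
\begin{equation}\label{shift}
\bP\big(F_{h+s}(A,B)\big)=\bE\Big[\exp\Big(-sM_K-\frac{s^2}2\capa(K)\Big);\ F_h(A,B)\Big].
\end{equation}

\section{Proof of Theorem~\ref{theo-capa}}\label{sec-capa}
We compare the probability that the cluster has a given shape at level $h$ with the probability of the same shape at level $h_\sigma$. The latter probabilities sum to at most one, so the shapes never have to be counted.

\begin{proposition}\label{prop-shape}
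Let $A$ be finite and nonempty, and $B\subseteq\partial A$. For all $h\ge h_\sigma$,
\[
\bP\big(F_h(A,B)\big)\le\exp\Big(-\tfrac12(h-h_\sigma)^2\capa(A)\Big)\cdot\bP\big(F_{h_\sigma}(A,B)\big).
\]
\end{proposition}

The proof rests on two lemmas. The first one explains the definition of $h_\sigma$.

\begin{lemma}\label{lem-density}
Let $q$ be a positive continuous probability density on $[0,\infty)$, such that $t\mapsto\log q(t)+t^2/(2\sigma^2)$ is concave. If $q(0)\ge h_\sigma$, then $\int_0^\infty t\,q(t)\,dt\le h_\sigma$.
\end{lemma}
\begin{proof}
Consider the probability density on $[0,\infty)$ given by
\[
q_*(t):=\frac{\Phi'(t/\sigma-z_\sigma)}{\sigma\,\Phi(z_\sigma)} .
\]
Its value at $0$ is $\lambda(z_\sigma)/\sigma$, and its mean is $\sigma(z_\sigma+\lambda(z_\sigma))$. By \eqref{def-hsigma}, both are equal to $h_\sigma$.

The function $\log(q/q_*)$ is concave, and nonnegative at $0$. So $\{q\ge q_*\}$ is an interval containing $0$. If it is unbounded, then $q=q_*$. Otherwise it is some $[0,t_0]$, and
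\[
\int_0^\infty t\,\big(q(t)-q_*(t)\big)\,dt=\int_0^\infty(t-t_0)\big(q(t)-q_*(t)\big)\,dt\le0. \qedhere
\]
\end{proof}

The second lemma shows that the constraints on $B$ cannot push the field far down.

\begin{lemma}\label{lem-mean}
Let $A$, $B$ and $h$ be as in Proposition~\ref{prop-shape}, and $K=A\cup B$. Fix $a\in[h,\infty)^A$, and let $\nu$ be the law of $\phi_K$ given $\phi_A=a$ and $\phi<h$ on $B$. Then
\[
m(x):=\bE_\nu[\phi_x]\ \ge\ (h-h_\sigma)\,u_A(x)\qquad\text{for all }x\in K.
\]
\end{lemma}
\begin{proof}
Set $\mu:=g_K^{-1}m$, and extend $m$ to $V$ by $m:=g\mu$. For $x\in B$, let $q_x$ be the density of $h-\phi_x$ under $\nu$, which lives on $[0,\infty)$.

\underline{Step 1: the Laplacian of $m$ on $B$.} We claim that
\begin{equation}\label{force}
\Delta m(x)=q_x(0)\qquad\text{for }x\in B.
\end{equation}
Under $\nu$, the vector $\phi_B$ has density $\gamma(a,\cdot)/Z$ on $(-\infty,h)^B$, for some constant $Z$. Moreover $\partial\gamma/\partial v_x=-(g_K^{-1}v)_x\,\gamma$. Integrating first in $v_x$, we get
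\[
\Delta m(x)=-\mu(x)=-\bE_\nu\big[(g_K^{-1}\phi_K)_x\big]
=\frac1Z\int_{(-\infty,h)^B}\frac{\partial\gamma}{\partial v_x}(a,v_B)\,dv_B=q_x(0).
\]

\underline{Step 2: the shape of $q_x$.} Let $x\in B$. Given $\phi_A=a$ alone, $\phi_x$ is Gaussian, with some mean $b$ and variance $\rho^2>0$. Since $x$ has a neighbor $y\in A$, we have $\rho^2\le\var(\phi_x\mid\phi_y)\le\sigma^2$. Up to a constant factor, $q_x(t)$ is equal to
\[
\exp\Big(-\frac{(h-t-b)^2}{2\rho^2}\Big)\cdot\bP\big(\phi<h\text{ on }B\setminus\{x\}\ \big|\ \phi_A=a,\ \phi_x=h-t\big).
\]
The second factor is the mass given by a fixed Gaussian measure to an orthant, translated by an affine function of $t$. It is positive and continuous. It is also log-concave in $t$, because marginals of log-concave functions are log-concave (Prékopa's theorem \cite{Prek}). As $\rho\le\sigma$, Lemma~\ref{lem-density} applies to $q_x$, whose mean is $h-m(x)$. With \eqref{force}, we obtain for all $x\in B$,
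\begin{equation}\label{alternative}
\Delta m(x)\ge h_\sigma\quad\Longrightarrow\quad m(x)\ge h-h_\sigma .
\end{equation}

\underline{Step 3: the minimum principle.} Let
\[
w:=m-(h-h_\sigma)u_A=g\big(\mu-(h-h_\sigma)e_A\big).
\]
On $A$ we have $m=a\ge h$ and $u_A=1$, so that $w\ge h_\sigma>0$. Suppose that $\min_Kw<0$. This minimum is then attained at some $x\in B$. By \eqref{min-principle}, $x$ minimizes $w$ over the whole graph, and therefore all the terms in $\Delta w(x)$ are nonnegative. We keep only the term of a neighbor $y\in A$. Since $u_A$ is harmonic at $x$ and $c_{xy}\ge1$,
\[
\Delta m(x)=\Delta w(x)\ge c_{xy}\big(w(y)-w(x)\big)\ge h_\sigma .
\]
By \eqref{alternative}, $m(x)\ge h-h_\sigma\ge(h-h_\sigma)u_A(x)$. This means that $w(x)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-shape}]
Let $p(h):=\bP(F_h(A,B))$, which is positive. By \eqref{shift} it is smooth, and
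\[
(\log p)'(h)=-\bE\big[M_K\mid F_h(A,B)\big].
\]
Let $h\ge h_\sigma$. We condition further on $\phi_A$, and apply Lemma~\ref{lem-mean} and \eqref{balayage}:
\[
\bE\big[M_K\mid F_h(A,B)\big]\ge(h-h_\sigma)\sum_{x\in K}e_K(x)u_A(x)=(h-h_\sigma)\capa(A).
\]
It only remains to integrate from $h_\sigma$ to $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo-capa}]
Let $\Lambda\ni o$ be finite, and let $\C^h_\Lambda$ be the component of $o$ in $\{x\in\Lambda:\phi_x\ge h\}$. Let $\cA$ be the family of connected subsets of $\Lambda$ containing $o$. For $A\in\cA$, and at every level $h$,
\begin{equation}\label{cluster-event}
\{\C^h_\Lambda=A\}=F_h(A,\partial A\cap\Lambda).
\end{equation}
Proposition~\ref{prop-shape} therefore gives, for $h>h_\sigma$,
\[
\sum_{A\in\cA}e^{\frac12(h-h_\sigma)^2\capa(A)}\,\bP(\C^h_\Lambda=A)\le\sum_{A\in\cA}\bP(\C^{h_\sigma}_\Lambda=A)=\bP(\phi_o\ge h_\sigma).
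\]
As $\Lambda\uparrow V$, the set $\C^h_\Lambda$ increases to $\C^h$, and its capacity increases to $\capa(\C^h)$. Monotone convergence proves \eqref{ineq-main}. The tail bound follows from Markov's inequality, with $\sigma=1$.
\end{proof}

\section{Application to the critical level, and proofs of Theorems~\ref{theo-gap} and~\ref{theo-finite}}\label{sec-gap}

\subsection{Proof of Theorem~\ref{theo-gap}}
If $h_*>h_\sigma$, pick a level $h$ strictly between the two. Then $\C^h$ is infinite with positive probability, and its capacity is almost surely finite by Theorem~\ref{theo-capa}. So it is enough to show that, for any $h\in\R$,
\begin{equation}\label{obstruction}
\bP\big(|\C^h|=\infty,\ \capa(\C^h)<\infty\big)>0\quad\Longrightarrow\quad h_*=\infty .
\end{equation}

Assume the left-hand side. By Lemma~\ref{lem-finitecap}(b), there is $t<\infty$ such that
\[
\epsilon:=\bP\big(|\C^h|=\infty,\ \capa(\C^h\cup\partial\C^h)\le t\big)>0 .
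\]
Take $\Lambda$ and $\cA$ as in \eqref{cluster-event}, and write $p_A(h)=\bP(\C^h_\Lambda=A)$. Let $\cA'$ consist of the sets $A\in\cA$ with $\partial A\not\subseteq\Lambda$ and $\capa(A\cup\partial A)\le t$. On the event defining $\epsilon$, we have $\C^h_\Lambda\in\cA'$.

Fix $s>0$. We apply \eqref{shift} with $s$ and with $-s$. By the Cauchy--Schwarz inequality,
\[
p_A(h)\le e^{s^2t/2}\sqrt{p_A(h+s)\,p_A(h-s)}\qquad\text{for }A\in\cA'.
\]
We sum over $\cA'$, and use Cauchy--Schwarz again, together with $\sum_Ap_A(h-s)\le1$. This gives
\[
\epsilon^2e^{-s^2t}\le\sum_{A\in\cA'}p_A(h+s)\le\bP\big(\C^{h+s}\cup\partial\C^{h+s}\not\subseteq\Lambda\big).
\]
Letting $\Lambda\uparrow V$, we get $\bP(|\C^{h+s}|=\infty)\ge\epsilon^2e^{-s^2t}>0$. As $s$ is arbitrary, \eqref{obstruction} follows. \qed

\subsection{Proof of Theorem~\ref{theo-finite}}
By Theorem~\ref{theo-gap}, we only need $h_*<\infty$. We work at level $h=1>\sqrt{2/\pi}$, where all clusters almost surely have finite capacity, by Theorem~\ref{theo-capa}. In case (i) they are finite by Lemma~\ref{lem-finitecap}(c).

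Consider case (ii). For an infinite cluster $C$, and $y\in C$, set
\[
b_C(y):=\sum_{x\sim y}\big(1-u_C(x)\big)^2 .
\]
By Lemma~\ref{lem-finitecap}(a), we have $0<\sum_{y\in C}b_C(y)\le\cE(u_C)<\infty$. Hence the set $U(C)$ where $b_C$ is maximal is finite and nonempty.

Let each vertex of an infinite cluster $C$ send a mass $1/|U(C)|$ to each vertex of $U(C)$. Let $f(G,x,y)$ be the mass sent from $x$ to $y$, averaged over the field. This function is invariant under isomorphisms. The left-hand side of \eqref{MTP} is the probability, averaged over $(G,o)$, that the cluster of $o$ is infinite. In particular the right-hand side is at most $1$. But the total mass received by $o$ is always either $0$ or $\infty$. It is thus almost surely $0$, and both sides vanish. So $h_*\le1$ almost surely. \qed

\section{Two families of trees, and proof of Theorem~\ref{theo-examples}}\label{sec-trees}
Let $\alpha$ and $\ell$ be positive integers. Start from the rooted tree in which every vertex has $2\alpha$ children, and call its vertices {\it nodes}. Replace each edge between generations $k-1$ and $k$ by a path of $\ell_k:=\ell\alpha^k$ edges.

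The resistance from a node of generation $k$ to infinity, through its descendants, is $\sum_{j\ge1}\ell_{k+j}(2\alpha)^{-j}=\ell_k$. So the tree is transient, and the Markov property describes the field as follows. Given the value $a$ at a node of generation $k-1$, the fields on its $2\alpha$ descending branches are independent of each other and of the rest. Along the path to a child, one sees the values at times $0,1,\dots,\ell_k$ of a Brownian bridge from $a$ to $0$ of duration $2\ell_k$.

We use the following criterion twice. Suppose that in a multitype branching process every individual, whatever its type, has at most $n$ children, and at least $2$ on average. Then the process survives with positive probability. Indeed, with $\delta=n^{-2}$, the number $N$ of children satisfies
\[
\bE[(1-\delta)^N]\le1-2\delta+n^2\delta^2=1-\delta .
\]
So if $Z_k$ is the size of generation $k$, then $(1-\delta)^{Z_k}$ is a supermartingale, and extinction has probability at most $1-\delta$.

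\subsection{An infinite critical level: proof of (i)}
Take $\ell=1$ and $\alpha=10^4$, and fix $h>0$. Call a node of generation $k$ {\it high} if the field there is at least $\sqrt{\ell_k}$.

Let $k$ be such that $\sqrt{\ell_{k-1}}\ge2h$, and consider a high node of generation $k-1$, with value $a$. The value $a'$ at a given child is Gaussian, with mean $a/2\ge0$ and variance $\ell_k/2$. So the child is high with probability at least $1-\Phi(\sqrt2)>0.07$. Given such a value $a'$, the bridge stays above $h$ between the two nodes with probability
\[
1-\exp\Big(-\frac{2(a-h)(a'-h)}{\ell_k}\Big)\ge1-\exp\Big(-\frac1{2\sqrt\alpha}\Big)>0.004 .
\]
The mean number of high children joined to their parent in $\{\phi\ge h\}$ thus exceeds $2\alpha\cdot0.07\cdot0.004>2$. By the criterion, $\{\phi\ge h\}$ has an infinite component with positive probability. This holds for all $h>0$, so $h_*=\infty$. \qed

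\subsection{Lower bound on the constant: proof of (ii)}
We need a classical fact about the random walk $(W_n)$ with standard Gaussian steps and $W_0=0$. See \cite[Chapter X]{Sie}, and \cite{Che} for the value of the constant. If $\tau_r$ is the first time at which $W_n>r$, then as $r\to\infty$,
\begin{equation}\label{overshoot}
\big(\tau_r/r^2,\ W_{\tau_r}-r\big)\ \longrightarrow\ (T,O)\qquad\text{in law}.
\end{equation}
Here $T$ and $O$ are independent, $T$ has the law of the hitting time of $1$ by Brownian motion, and $\bE[O]=\beta$.

Take $\alpha=1$, so that the maximal degree is $3$ and $g(x,x)\le2\ell$ for all $x$. Fix $0<h<\beta$. Let $p_t$ be the centered Gaussian density with variance $t$. Under $\bP_a$, let $X_0=a,X_1,\dots,X_\ell$ be the values of the field along the path from a node to one of its children. Their density is
\[
\frac{p_\ell(x_\ell)}{p_{2\ell}(x_0)}\prod_{j=1}^\ell p_1(x_j-x_{j-1}).
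\]
After multiplication by $p_\ell(x_0)p_{2\ell}(x_0)$, this is invariant under time reversal. Hence the operator
\[
Lf(a):=2\,\bE_a\big[f(X_\ell);\ \tau>\ell\big],\qquad\text{where }\tau:=\inf\{j\le\ell:X_j<h\},
\]
is symmetric on $L^2([h,\infty),\pi)$, with $\pi$ the centered Gaussian law of variance $2\ell/3$. Its kernel is positive and continuous. We show that its norm exceeds $1$ for large $\ell$, using the test function $f(a)=a$.

Since $X_j/(2\ell-j)$ is a martingale, optional stopping at $\tau\wedge\ell$ gives
\[
D_\ell(a):=Lf(a)-f(a)=\bE_a\Big[\frac{-2X_\tau}{2-\tau/\ell};\ \tau\le\ell\Big]\ \ge\ -2h .
\]
Fix $x>0$, and take $a=x\sqrt\ell$. On $\{\tau\le\ell\}$, the law of $X$ up to time $\tau$ has the following density with respect to that of $a-W$:
\[
\frac{p_{2\ell-\tau}(X_\tau)}{p_{2\ell}(a)}=\Big(\frac2{2-\tau/\ell}\Big)^{1/2}\exp\Big(\frac{x^2}4-\frac{X_\tau^2}{2(2\ell-\tau)}\Big)\le\sqrt2\,e^{x^2/4}.
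\]
We express $D_\ell(a)$ in terms of $W$, so that $\tau=\tau_r$ and $-X_\tau=(W_{\tau_r}-r)-h$, with $r=a-h$. The integrand is bounded from below, uniformly in $\ell$. By \eqref{overshoot} and Fatou's lemma,
\[
\liminf_{\ell\to\infty}D_\ell(x\sqrt\ell)\ge(\beta-h)\,e^{x^2/4}\,\bE\Big[\Big(\frac2{2-x^2T}\Big)^{3/2};\ x^2T\le1\Big]>0 .
\]
Since $D_\ell\ge-2h$, a second use of Fatou's lemma shows that for $\ell$ large enough,
\[
\ell^{-1/2}\,\langle f,Lf-f\rangle_\pi=\int_{h/\sqrt\ell}^\infty x\,D_\ell(x\sqrt\ell)\,p_{2/3}(x)\,dx>0 .
\]

Fix such an $\ell$. By monotone convergence, the inequality $\langle f,Lf\rangle_\pi>\langle f,f\rangle_\pi$ persists when $f$ is restricted to some compact interval $J=[h,h']$. So the compact symmetric operator $L_J:=\1_JL\1_J$ has a largest eigenvalue greater than $1$. Its kernel is positive and continuous, so the corresponding eigenfunction can be taken positive and continuous on $J$. Consequently there is $n$ with $L_J^n\1\ge2$ on $J$.

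In other words, from a node with any value in $J$, the set $\{\phi\ge h\}$ reaches on average at least two of its $2^n$ descendants $n$ generations below, with values again in $J$. The survival criterion applies, and $h_*\ge h$. \qed

\end{document}
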